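\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Orb}{Orb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[A characterization of $\alpha$-limit sets]{A characterization of $\alpha$-limit sets of backward trajectories for graph maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a set is the $\alpha$-limit set of a backward trajectory of a graph map if and only if it is the intersection of a decreasing sequence of transitive sets. No assumption on entropy is needed. Every such set is an $\omega$-limit set, and graphs are the only non-degenerate Peano continua on which all $\alpha$-limit sets of all maps are $\omega$-limit sets. Conversely, an infinite $\omega$-limit set which contains a periodic point, or has positive entropy, or meets no wandering arc, is the $\alpha$-limit set of a backward trajectory of every point whose preimages accumulate on all of it. Some hypothesis is necessary: a basic set may contain an infinite $\omega$-limit set which is not an $\alpha$-limit set. This settles both questions left open by Fory\'s-Krawiec, Hant\'akov\'a and Oprocha.
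\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f$ be a continuous map of a compact metric space into itself. The future of a point $x$ is described by its $\omega$-limit set $\omega(x)$. If $f$ is not invertible then $x$ may have many pasts. Each of them is a \emph{backward branch}, that is, a sequence $\{x_j\}_{j\le0}$ with $x_0=x$ and $f(x_{j-1})=x_j$. In this paper an \emph{$\alpha$-limit set} always means the set $\alpha(\{x_j\}_{j\le 0})$ of limit points of a single backward branch. We write $\cA(x)$ for the family of $\alpha$-limit sets of all backward branches of $x$. The union of this family is the special $\alpha$-limit set of Hero \cite{Hero}.

In dimension one, $\omega$-limit sets are well understood. For interval maps they were characterized by Blokh, Bruckner, Humke and Sm\'ital \cite{BBHS}, who deduced that they form a closed family in the Hausdorff metric. Mai and Shao \cite{MS} proved closedness for graph maps, and the maximal $\omega$-limit sets of these maps were classified by Blokh \cite{B1}. Less is known about backward branches. Balibrea, Dvorn\'ikov\'a, Lampart and Oprocha \cite{BDLO} showed that each $\alpha$-limit set of an interval map is an $\omega$-limit set, and that the converse fails. Hant\'akov\'a and Roth \cite{HR} related special $\alpha$-limit sets of interval maps to maximal $\omega$-limit sets.

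The work closest to ours is that of Fory\'s-Krawiec, Hant\'akov\'a and Oprocha \cite{FHO}. They proved that the $\alpha$-limit sets of a graph map are exactly its $\omega$-limit sets if the map is mixing, and exactly its minimal sets if the entropy is zero. For positive entropy they obtained approximate statements. In particular, if $A$ is an infinite $\omega$-limit set in a basic set $D$, then for all but countably many $x\in D$ there is a countable set $R$ with $A\cup R\in\cA(x)$. They asked whether $A$ itself belongs to $\cA(x)$ for every accessible $x\in D$ \cite[Question 6.7]{FHO}, and whether every $\alpha$-limit set in a basic set is an $\omega$-limit set \cite[Question 6.11]{FHO}. Jeli\'c and Oprocha \cite{JO} recently noted that the case of maps with basic sets is still not completely understood, even on the interval. Thus we are led to the following problem.

\begin{que}
Which sets are $\alpha$-limit sets of a given graph map? From which points can a given set be obtained?
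\end{que}

Our main result answers the first part for all graph maps. A \emph{transitive set} is a nonempty compact invariant set on which the map is topologically transitive.

\begin{thm}\label{thm:A}
Let $f\colon G\to G$ be a graph map. A set $A\subset G$ is the $\alpha$-limit set of a backward branch if and only if there are transitive sets $B_1\supset B_2\supset\cdots$ with $A=\bigcap_j B_j$. Every such set is an $\omega$-limit set.
\end{thm}

To our knowledge this characterization is new also for interval maps. The last sentence of the theorem answers \cite[Question 6.11]{FHO}. A remark in \cite[Section 2]{JO} ascribes that sentence to \cite{FHO}. In the arXiv version of \cite{FHO}, whose numbering we follow, it is left open, and we give a direct proof in Theorem~\ref{thm:omega}.

We turn to starting points. Put $\Orb^-(x)=\bigcup_{n\ge0}f^{-n}(x)$. An obvious necessary condition for $A\in\cA(x)$ is $A\subset\overline{\Orb^-(x)}$. For an infinite $\omega$-limit set it is also sufficient, except in a very special situation.

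\begin{thm}\label{thm:B}
Let $A$ be an infinite $\omega$-limit set of a graph map $f\colon G\to G$. Assume one of the following:
\begin{enumerate}
\item $A$ contains a periodic point;
\item $f|_A$ has positive topological entropy;
\item $A$ meets no wandering arc;
\item $A$ is an $\alpha$-limit set and is not transitive;
\item $A\in\cA(x_0)$ for some $x_0$ which lies neither in $A$ nor on a wandering arc meeting $A$.
\end{enumerate}
Then $A$ is an $\alpha$-limit set, and for every $x\in G$
\begin{equation}\label{eq:criterion}
A\in\cA(x)\iff A\subset\overline{\Orb^-(x)}.
\end{equation}
\end{thm}

If $x$ is an accessible point for a basic set $D$, then $D\subset\overline{\Orb^-(x)}$ by \cite[Lemma 6.1]{FHO}. So in each of these cases the countable set $R$ can be taken empty. We also obtain the following consequences.

\begin{cor}\label{cor:C}
Let $f\colon G\to G$ be a graph map.
\begin{enumerate}
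\item If $f$ has no wandering arcs, then its $\alpha$-limit sets are exactly its $\omega$-limit sets.
\item If $\overline{\Orb^-(x)}$ contains a basic set, then $\cA(x)$ has continuum many infinite members. Otherwise the only possible infinite member of $\cA(x)$ is $\omega(x)$.
\end{enumerate}
\end{cor}

In general $R$ cannot be removed, and the answer to \cite[Question 6.7]{FHO} is negative. Example~\ref{ex:1} is an interval map with a basic set containing an infinite $\omega$-limit set which is not the $\alpha$-limit set of any backward branch. Example~\ref{ex:2} shows that \eqref{eq:criterion} may fail even for an infinite minimal subset of a basic set. Finally, the class of spaces cannot be enlarged within Peano continua.

\begin{thm}\label{thm:D}
A non-degenerate Peano continuum $X$ is a graph if and only if every $\alpha$-limit set of every continuous map $f\colon X\to X$ is an $\omega$-limit set of $f$.
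\end{thm}

The proofs in \cite{FHO} pass through a mixing model of the basic set, which identifies the endpoints of gaps. We work instead with the iteration of $f$ restricted to a neighborhood of the limit set, an idea that goes back to the locally expanding sets of \cite{BBHS}. Section~\ref{sec:cover} contains a covering lemma for this iteration which is valid in both directions of time. It leads to a division of infinite limit sets into uniform ones (Section~\ref{sec:unif}) and non-uniform ones (Section~\ref{sec:nonunif}). The results on graphs are assembled in Section~\ref{sec:main}. Section~\ref{sec:ex} contains the examples, and Section~\ref{sec:peano} the proof of Theorem~\ref{thm:D}.

\section{Preliminaries}

A \emph{graph} is a continuum $G$ which is a finite union of arcs, any two of which meet at most in endpoints. A \emph{graph map} is a continuous map $f\colon G\to G$. We use a path metric $d$ in which $G$ has finite length. Open and closed balls $B(x,r)$ and $\bar B(x,r)$, always with $r>0$, are then connected. There is a constant $c=c(G)$ such that every connected subset of $G$ has at most $c$ boundary points, because it has at most two in each open edge.

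We call a subset of $G$ \emph{simple} if it is closed and has finite boundary. Equivalently, it is a finite union of possibly degenerate continua. The class of simple sets is closed under finite unions, finite intersections, images under $f$, and removal of open balls. Every closed set has arbitrarily small simple neighborhoods.

We write $\Orb(S)=\bigcup_{n\ge0}f^n(S)$, and call $S$ \emph{invariant} if $f(S)\subset S$. An arc $J$ is \emph{wandering} if the sets $f^n(J)$, $n\ge0$, are pairwise disjoint and do not converge to a periodic orbit. In that case $\diam f^n(J)\to0$.

A \emph{trajectory} is a forward orbit $\{z_n\}_{n\ge0}$ or a backward branch $\{z_n\}_{n\le0}$. Its \emph{limit set} is the set of its limit points as $|n|\to\infty$. A limit set $A$ is compact and nonempty, satisfies $f(A)=A$, and is not the union of two disjoint nonempty closed invariant sets. In particular, a finite limit set is a periodic orbit.

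We use the following standard facts on a transitive set $B$. It is a periodic orbit or a perfect set, and $B=\omega(x)$ for some $x\in B$. It is also the $\alpha$-limit set of a backward branch lying in $B$, since the shift on the inverse limit of $f|_B$ is a transitive homeomorphism and so has a transitive inverse. Conversely, if a backward branch lies in its own $\alpha$-limit set, then this set is transitive.

\begin{thm}[Mai and Shao \cite{MS}]\label{thm:MS}
The family of $\omega$-limit sets of a graph map is closed in the Hausdorff metric.
\end{thm}

\begin{lem}\label{lem:basic}
Let $A$ be the limit set of a trajectory $\{z_n\}$. Assume that $A$ is infinite, and let $F\subset G$ be finite. Then:
\begin{enumerate}
\item $\Orb(A\setminus F)$ is dense in $A$;
\item $A\setminus\Orb(F)$ is infinite;
\item $z_n$ is periodic for at most finitely many $n$.
\end{enumerate}
\end{lem}

\begin{proof}
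(1) The set $E=A\setminus\overline{\Orb(A\setminus F)}$ is finite, and $A\setminus E$ is nonempty, closed and invariant. Since $f(A)=A$, we have $E\subset f(E)$, hence $E=f(E)$. Therefore $E=\emptyset$.

(2) If all points of $A$ are periodic, then $A\cap\Orb(F)$ is finite. Otherwise take a non-periodic $a\in A$ and a backward branch of $a$ in $A$. Its terms are distinct. A forward orbit contains only finitely many of them, since it passes through $a$ at most once.

(3) Otherwise the trajectory would lie in a single periodic orbit for large $|n|$.
\end{proof}

\section{Iteration in a neighborhood of a limit set}\label{sec:cover}

In Sections \ref{sec:cover}--\ref{sec:nonunif}, $A$ is an infinite limit set of a trajectory $\{z_n\}$ of a graph map $f$, and $N$ is a simple set with $A\subset\Int N$. After discarding finitely many terms, all $z_n$ are non-periodic and lie in $\Int N$. A set is \emph{thick} if it contains $z_n$ for infinitely many $n$. The closure of a thick set meets $A$.

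For a simple set $S$ and $k,m\ge 0$ put
\begin{gather*}
f_N^k(S)=\{f^k(x): x\in S \text{ and } x,f(x),\dots,f^k(x)\in N\},\\
S^{[m]}=\bigcup_{k=0}^m f_N^k(S),\qquad O(S)=O_N(S)=\bigcup_{m\ge0}\Int S^{[m]}.
\end{gather*}
The sets $f_N^k(S)$ and $S^{[m]}$ are simple. Call two points of $\bigcup_m S^{[m]}$ equivalent if they lie in the same component of some $S^{[m]}$. The equivalence classes are the \emph{$S$-pieces}. Each piece $C$ is an increasing union of continua $C^m$, where $C^m$ is a component of $S^{[m]}$ and $m$ is large. Each point of $O(S)$ is interior to its piece. A piece $C$ is \emph{regular} if $f(C)\subset N$.

If $T\subset O(S)$ is simple, then $T\subset S^{[m]}$ for some $m$ by compactness, and so $T^{[k]}\subset S^{[m+k]}$ for all $k$. Hence
\begin{equation}\label{eq:trans}
T\subset O(S)\ \Longrightarrow\ O(T)\subset O(S)\text{ and each $T$-piece lies in an $S$-piece.}
\end{equation}

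\begin{lem}\label{lem:piece}
Let $C$ be an $S$-piece.
\begin{enumerate}
\item The set $\overline C\setminus O(S)$ has at most $2c$ points.
\item If $C$ is regular, then $f(C)$ lies in a single piece $\sigma(C)$. If $C$ is not regular, then every piece which meets $f(C)$ meets $\partial N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\overline C\setminus C\subset\partial C$, and each finite subset of $C\setminus O(S)$ lies in $\partial C^m$ for large $m$.

(2) If $C$ is regular, the continua $f(C^m)\subset S^{[m+1]}$ increase, so they lie in one piece. Suppose $C$ is not regular and let $y\in f(C)\cap N$. For large $m$ the continuum $Y=f(C^m)$ contains $y$ and a point outside $N$. The component of $y$ in the simple set $Y\cap N$ meets $\partial N$, as otherwise it would be a proper closed and open subset of $Y$. This component lies in $S^{[m+1]}$, hence in the piece of $y$.
\end{proof}

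\begin{lem}\label{lem:cover}
If $S$ is simple and thick, then there are finitely many thick $S$-pieces, and they contain all but finitely many $z_n$. Their closures cover $A$, and $A\setminus O(S)$ is finite.
\end{lem}

\begin{proof}
If $z_k$ lies in a piece, then so does $z_n$ for every index $n\ge k$. Denote the piece of $z_n$ by $C(z_n)$. Call a piece \emph{marked} if it meets $S\cup\partial N$, and call $n$ marked if $z_n$ lies in a marked piece. There are finitely many marked pieces. There are infinitely many marked indices, so all but finitely many indices belong to a block $[n,n')$ formed by two consecutive marked indices.

Consider such a block. For $n<j<n'$ the piece $C(z_j)$ misses $\partial N$, so $C(z_{j-1})$ is regular by Lemma~\ref{lem:piece}. Thus $C(z_{n+j})=\sigma^j(C(z_n))$ for $0\le j<n'-n$. Moreover, $n'-n$ is the least $j\ge1$ such that $\sigma^{j-1}(C(z_n))$ is not regular or $\sigma^j(C(z_n))$ is marked. So the finite list of pieces visited during the block depends only on the marked piece $C(z_n)$. Hence only finitely many pieces are visited at all, and the first statement follows. The closures of the thick pieces therefore cover $A$, and Lemma~\ref{lem:piece}(1) completes the proof.
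\end{proof}

We call a simple set $S$ \emph{active} if $O(S)\cap A\ne\emptyset$.

\begin{lem}\label{lem:active}
Let $S$ be simple.
\begin{enumerate}
\item $S$ is active if and only if some $f_N^k(S)$ is thick. In this case $A\setminus O(S)$ is finite and $f_N(S)$ is active.
\item If a finite union of simple sets is active, then one of them is active.
\item If $S$ is active and $F$ is finite, then $S\setminus F$ contains an active set.
\end{enumerate}
\end{lem}

\begin{proof}
If $S$ is active, then some $S^{[m]}$ is a neighborhood of a point of $A$, so some $f_N^k(S)$ is thick. If $f_N^k(S)$ is thick, then so is $f_N^{k+1}(S)$, and $O(S)\supset O(f_N^k(S))$ contains all but finitely many points of $A$ by Lemma~\ref{lem:cover}. This proves (1), and (2) follows.

For (3), put $S_\delta=S\setminus\bigcup_{x\in F}B(x,\delta)$. By continuity,
\begin{equation}\label{eq:remove}
\Int S^{[m]}\setminus\bigcup_{k=0}^m f^k(F)\subset\bigcup_{\delta>0}\Int (S_\delta)^{[m]}.
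\end{equation}
By (1) and Lemma~\ref{lem:basic}(2), some point of $A\cap O(S)$ is outside $\Orb(F)$. Hence some $S_\delta$ is active.
\end{proof}

\begin{lem}\label{lem:visit}
Let $O$ and $U$ be open sets such that $A\setminus O$ is finite and $U\cap A\neq\emptyset$. There are a closed ball $V\subset O$ centered in $A$ and $k\ge1$ such that $f_N^k(V)$ is a thick subset of $U$.
\end{lem}

\begin{proof}
The open set $f^{-1}(U)$ meets $A$. By Lemma~\ref{lem:basic}(1) there are $v\in A\cap O$ and $k\ge1$ with $f^k(v)\in U$. Take a sufficiently small ball centered at $v$.
\end{proof}

Fix simple neighborhoods $N_1\supset N_2\supset\cdots$ of $A$ with $\bigcap_iN_i=A$. Fix also open sets $U_1,U_2,\dots$ meeting $A$ such that each neighborhood of each point of $A$ contains $U_i$ for infinitely many $i$.

\begin{thm}\label{thm:omega}
Every $\alpha$-limit set of a graph map is an $\omega$-limit set.
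\end{thm}

\begin{proof}
We may assume that the set is infinite, and take it as $A$. Start with any thick simple set $S_1$. Given a thick simple set $S_i$, apply Lemma~\ref{lem:visit} with $N=N_i$, $O=O_{N_i}(S_i)$ and $U=U_i$. We obtain a thick simple set $S_{i+1}\subset U_i$ and an integer $m_i$ such that
\[
S_{i+1}\subset\bigcup_{k=1}^{m_i}f_{N_i}^k(S_i).
\]
For $(x,(k_i))\in G\times\prod_i\{1,\dots,m_i\}$ put $t_1=0$ and $t_{i+1}=t_i+k_i$. Consider the conditions
\[
f^{t_i}(x)\in S_i\quad\text{and}\quad f^t(x)\in N_i\ \text{ for } t_i\le t\le t_{i+1}.
\]
They are closed conditions. The first $r$ of them can be satisfied by pulling back any point of $S_{r+1}$. By compactness some $(x,(k_i))$ satisfies all of them. The orbit of $x$ eventually stays in each $N_i$ and is in $U_i$ at time $t_{i+1}$. Hence $\omega(x)=A$.
\end{proof}

\section{Uniform limit sets}\label{sec:unif}

In the last proof each set was chosen after the set that covers it. To construct a backward branch we have to choose in the opposite order, so we need sets which are covered by all small balls. Put
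\[
W=W_N(A)=\bigcap\{O_N(V): V\text{ is a closed ball centered in }A\}.
\]
This set increases with $N$ and does not depend on the trajectory. By \eqref{eq:trans}, $W\subset O(S)$ for every active $S$, and $O(T)\subset W$ for every simple $T\subset W$.

Take a sequence $V_i'$ of closed balls centered in $A$ such that every ball centered in $A$ contains one of them. By Lemma~\ref{lem:cover} we can choose closed balls $V_i$ centered in $A$ with $V_1=V_1'$ and $V_{i+1}\subset O(V_i)\cap O(V'_{i+1})$. Then
\begin{equation}\label{eq:Vi}
O(V_1)\supset O(V_2)\supset\cdots\qquad\text{and}\qquad W=\bigcap_iO(V_i).
\end{equation}
In particular $A\setminus W$ is countable. Every $x\in W$ satisfies $A\subset\overline{\Orb^-(x)}$.

\begin{defn}
An infinite limit set $A$ is \emph{uniform in $N$} if $W_N(A)$ is a neighborhood of some point of $A$. It is \emph{uniform} if it is uniform in each of its simple neighborhoods.
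\end{defn}

\begin{lem}\label{lem:W}
\begin{enumerate}
\item If $S$ is simple and $S\setminus W$ is finite, then $f_N(S)\setminus W$ is finite.
\item $A$ is uniform in $N$ if and only if $S\setminus W$ is finite for some active set $S$. In this case $W$ is open and $A\setminus W$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply \eqref{eq:remove} with $F=S\setminus W$ and $m=1$. Since $O(S_\delta)\subset W$, the set $S^{[1]}\setminus W$ lies in the finite set $\partial S^{[1]}\cup F\cup f(F)$.

(2) Necessity is clear. If $S$ is active and $S\setminus W$ is finite, Lemma~\ref{lem:active}(3) gives an active set $T\subset W$. Then $O(T)\subset W\subset O(T)$, and the claims follow from Lemma~\ref{lem:active}(1).
\end{proof}

\begin{prop}\label{prop:branch}
If $A$ is uniform, then $A$ is an $\alpha$-limit set and \eqref{eq:criterion} holds for all $x\in G$.
\end{prop}

\begin{proof}
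By Lemmas \ref{lem:W} and \ref{lem:visit} there are closed balls $T_i\subset W_{N_i}(A)$ centered in $A$ and integers $k_i\ge1$ such that $S_i=f_{N_i}^{k_i}(T_i)$ is a thick subset of $U_i$. As $S_{i+1}$ is thick, $T_i\subset W_{N_i}(A)\subset O_{N_i}(S_{i+1})$. Hence each point of $T_i$ is the end of an orbit segment of positive length which starts in $T_{i+1}$, stays in $N_i$ and visits $U_{i+1}$. Joining such segments, we get for each point of $T_1$ a backward branch with $\alpha$-limit set $A$. If $A\subset\overline{\Orb^-(x)}$, then $\Orb^-(x)$ meets $T_1$, so $A\in\cA(x)$.
\end{proof}

The sets in the next proof are local versions of Blokh's sets $E(X,f)$, recalled in Section~\ref{sec:main}.

\begin{prop}\label{prop:transitive}
If $A$ is uniform, then $A$ is the intersection of a decreasing sequence of transitive sets.
\end{prop}

\begin{proof}
Let $H_N$ be the set of points of $W=W_N(A)$ all of whose simple neighborhoods are active, and let $B_N=\overline{H_N}$. Then $A\cap W\subset B_N\subset N$, and $B_N$ increases with $N$. We show that $B_N$ is invariant and transitive. Lemma~\ref{lem:basic}(1) then gives $A\subset B_N$, so $A=\bigcap_iB_{N_i}$.

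We use the following consequence of compactness. Let $\mathcal F$ be a family of nonempty simple sets such that a finite union of simple sets belongs to $\mathcal F$ exactly when one of its terms does. Then each member of $\mathcal F$ contains a point all of whose simple neighborhoods belong to $\mathcal F$. By Lemma~\ref{lem:active}(2) this applies to the family of active sets. Together with Lemma~\ref{lem:active}(3) it shows that every active set $S$ with $S\setminus W$ finite meets $H_N$.

Let $x\in H_N$ and let $V\subset W$ be a closed ball centered at $x$. The set $f_N(V)$ is active and $f_N(V)\setminus W$ is finite, so $f(V)$ meets $H_N$. As $V$ can be arbitrarily small, $f(x)\in B_N$. Thus $B_N$ is invariant.

Let $U,U'$ be open sets meeting $B_N$. Choose closed balls $T\subset U\cap W$ and $T'\subset U'\cap W$ centered in $H_N$. Both are active, and $T'\subset W\subset O(f_N(T))$. So $T'$ is a finite union of sets $T'\cap f_N^k(T)$ with $k\ge1$. Fix $k$ for which this set is active, and let $\mathcal F$ consist of the simple sets $S$ such that $T'\cap f_N^k(S)$ is active. There is $x\in T$ all of whose simple neighborhoods belong to $\mathcal F$. Members of $\mathcal F$ are active, so $x\in H_N$. By continuity $f^k(x)\in T'$. Hence $f^k(U\cap B_N)$ meets $U'$.
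\end{proof}

\begin{prop}\label{prop:periodic}
If $A$ contains a periodic orbit $P$, then $A$ is uniform.
\end{prop}

\begin{proof}
Fix $N$. Choose $r'>0$ so small that the balls $\bar B(p,r')$, $p\in P$, are pairwise disjoint stars with center $p$, lie in $N$, and do not cover $A$. Choose $r\in(0,r')$ such that for each $p\in P$ we have $f(\bar B(p,r))\subset B(f(p),r')$, and each leg of $\bar B(p,r)$ contains either no $z_n$ or a subsequence of $\{z_n\}$ converging to $p$. Choose $\rho\in(0,r)$ with $f(B(p,\rho))\subset B(f(p),r)$ for $p\in P$. Open arcs in these stars will be written as intervals.

Fix $i$ and let $O=O(V_i)$. If $z_n\in\bar B(p,r)$, then
\begin{equation}\label{eq:propagate}
(p,z_n)\subset O\ \Longrightarrow\ (f(p),z_{n+1})\subset O.
\end{equation}
Indeed, let $y\in(f(p),z_{n+1})$. Take an arc $T\subset(p,z_n)$ whose endpoints are so close to $p$ and $z_n$ that $y$ separates their images in the star $\bar B(f(p),r')$. Then $y\in\Int f_N(T)\subset O(T)\subset O$.

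By Lemma~\ref{lem:cover}, on each leg visited by the trajectory some piece accumulates at the center. This piece has finite boundary, so it contains an initial open segment of the leg. By Lemma~\ref{lem:piece}(1), $O$ contains such a segment too. Hence there is $\eps\in(0,\rho)$ such that $(p,z_n)\subset O$ whenever $p\in P$ and $d(z_n,p)<\eps$.

There are indices $n<n'$ with $\dist(z_n,P)<\eps$ and $\dist(z_{n'},P)>r$. Given $n$, take the least such $n'$. By \eqref{eq:propagate} there is $p\in P$ with $(p,z_{n'-1})\subset O$ and $\rho\le d(p,z_{n'-1})\le r$. So $O(V_i)$ contains the initial open segment of length $\rho$ of some leg visited by the trajectory.

There are finitely many legs, and $\rho$ does not depend on $i$. By \eqref{eq:Vi}, one of these segments lies in $W$. Its closure is thick by the choice of $r$, so Lemma~\ref{lem:W}(2) applies.
\end{proof}

\section{Non-uniform limit sets}\label{sec:nonunif}

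Throughout this section we assume that $A$ is \emph{not} uniform in $N$. By Proposition~\ref{prop:periodic}, $A$ contains no periodic point. By Lemma~\ref{lem:W}(2), a continuum $K$ with $K\setminus W$ finite is not active. In particular its interior misses $A$, and therefore
\begin{equation}\label{eq:thin}
K\setminus W\text{ is finite}\ \Longrightarrow\ K\text{ is not thick and }\#(K\cap A)\le c.
\end{equation}

Let $V_i$ be the balls from \eqref{eq:Vi}. We refer to $V_i$-pieces as \emph{$i$-pieces}, and write $C_i(x)$ for the $i$-piece containing $x$, if there is one. By \eqref{eq:trans} each $(i+1)$-piece lies in an $i$-piece. A \emph{nest} is a sequence $C_1\supset C_2\supset\cdots$ in which $C_i$ is an $i$-piece. Its \emph{core} is the continuum $\bigcap_i\overline{C_i}$.

\begin{lem}\label{lem:core}
\begin{enumerate}
\item If $K$ is a core, then $K\setminus W$ is finite.
\item For each $\eps>0$, only finitely many nests have a core of diameter at least $\eps$.
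\item All but countably many $y\in A$ lie in $W$ and satisfy $\diam C_i(y)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sets $K\setminus O(V_i)$ increase with $i$ and have at most $2c$ points each, by Lemma~\ref{lem:piece}(1).

(2) The closures of two disjoint connected sets have finite intersection, and hence so do the cores of two different nests. Thus the sum of the lengths of the cores is at most the length of $G$.

(3) The set $A\setminus W$ is countable. There are countably many non-degenerate cores, and each contains finitely many points of $A$ by (1) and \eqref{eq:thin}.
\end{proof}

The next proposition shows that a backward branch can generate $A$ only by following a branch that lies in $A$. For solenoidal sets of interval maps, a similar use of shrinking continua appears in \cite[Section 3.1]{HR}.

\begin{prop}\label{prop:asymptotic}
Suppose $A=\alpha(\{z_n\}_{n\le0})$. Then there are $n_0\le0$ and continua $K_n\ni z_n$, $n\le n_0$, such that
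\[
f(K_{n-1})\subset K_n,\qquad K_n\cap A\ne\emptyset,\qquad \lim_{n\to-\infty}\diam K_n=0.
\]
Consequently $A$ is transitive.
\end{prop}

\begin{proof}
We use $\{z_n\}_{n\le 0}$ as our trajectory. Each $V_i$ contains terms with arbitrarily negative indices, so $C_i(z_n)$ is defined for all $i$ and all retained $n$. Let $K_n$ be the core of the nest $(C_i(z_n))_i$. A core is not thick, so each nest occurs for finitely many $n$. By Lemma~\ref{lem:core}(2), $\diam K_n\to0$.

Since $\dist(z_n,A)\to0$, there is $n_0$ with $f(K_n)\subset\Int N$ for $n<n_0$. For each such $n$ the piece $C_i(z_n)$ is regular when $i$ is large, and then $f(C_i(z_n))\subset C_i(z_{n+1})$. Thus $f(K_n)\subset K_{n+1}$.

Suppose that $\beta\in\partial N$ lies in no thick $i$-piece for some $i$. Then the $i'$-pieces containing $\beta$, for $i'\ge i$, contain only finitely many $z_n$ altogether. As $\partial N$ is finite, we can choose $i_0$ and decrease $n_0$ so that
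\[
i\ge i_0,\quad n\le n_0,\quad C_i(z_n)\cap\partial N\ne\emptyset\quad\Longrightarrow\quad C_i(z_n)\text{ is thick}.
\]
Fix $i\ge i_0$. By Lemma~\ref{lem:cover}, $C_i(z_n)$ is thick for all sufficiently negative $n$. Let $n<n_0$ and suppose $C_i(z_n)$ is thick. If it is regular, then $C_i(z_{n+1})$ contains its image and is thick. If it is not regular, then $C_i(z_{n+1})$ meets $\partial N$ and is again thick. By induction $C_i(z_n)$ is thick for all $n\le n_0$, so its closure meets $A$. Letting $i\to\infty$ we get $K_n\cap A\ne\emptyset$.

The inverse limit of the nonempty compact sets $K_n\cap A$ provides a backward branch $\{a_n\}$ in $A$ with $d(a_n,z_n)\to0$. Its $\alpha$-limit set is $A$, so $A$ is transitive.
\end{proof}

\begin{prop}\label{prop:chain}
A strictly decreasing sequence of infinite transitive subsets of $A$ has at most $1+\#\partial N$ terms.
\end{prop}

\begin{proof}
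For $B\subset A$ let $\Gamma(B)$ be the set of those $\beta\in\partial N$ which, for every $i$, lie in an $i$-piece meeting $B$. This set increases with $B$. It suffices to show that infinite transitive sets $B'\subset B\subset A$ with $\Gamma(B')=\Gamma(B)$ are equal.

Fix $i$ so large that no point of $\partial N\setminus\Gamma(B)$ lies in an $i$-piece meeting $B$. Then each $i$-piece which meets both $\partial N$ and $B$ also meets $B'$. Take $x\in B$ with $\omega(x)=B$. The infinite set $B'$ meets $O(V_i)$, so some $i$-piece is a neighborhood of a point of $B'$. Hence $C_i(f^n(x))$ meets $B'$ for some $n$. This property passes from $n$ to $n+1$. Indeed, if $C_i(f^n(x))$ is regular we use the invariance of $B'$, and otherwise $C_i(f^{n+1}(x))$ meets both $\partial N$ and $B$.

For $y\in B\cap W$ the piece $C_i(y)$ is a neighborhood of $y$. It is visited by the orbit of $x$ at arbitrarily late times, so it meets $B'$. This holds for all large $i$, and Lemma~\ref{lem:core}(3) shows that $B\setminus B'$ is countable. Being open in the perfect set $B$, it is empty.
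\end{proof}

\begin{prop}\label{prop:entropy}
The topological entropy of $f|_A$ is zero.
\end{prop}

\begin{proof}
Let $\mu$ be an invariant Borel probability measure on $A$. It has no atoms, since $A$ has no periodic points. By Lemma~\ref{lem:cover} the thick $i$-pieces cover $A$ up to a finite set, so they form a finite partition $\xi_i$ modulo $\mu$. These partitions refine one another, and $\diam C_i(y)\to0$ for $\mu$-almost every $y$. Hence $h_\mu(f)=\lim_ih_\mu(f,\xi_i)$.

Choose $\eps>0$ such that $f$ maps the $\eps$-neighborhood of $A$ into $N$. Thick pieces of diameter less than $\eps$ are regular. By Lemma~\ref{lem:piece}(2),
\[
h_\mu(f,\xi_i)\le H_\mu(f^{-1}\xi_i\mid\xi_i)\le\mu\{y:\diam C_i(y)\ge\eps\}\cdot\log(1+\#\partial N).
\]
The right-hand side tends to $0$. The variational principle completes the proof.
\end{proof}

\begin{prop}\label{prop:wandering}
If $A$ meets no wandering arc, then $A$ is minimal and \eqref{eq:criterion} holds for all $x\in G$.
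\end{prop}

\begin{proof}
We first show that each core meeting $A$ is degenerate. Suppose $K$ is a non-degenerate core and $a\in K\cap A$. Put $J_0=K$, and let $J_{n+1}$ be the component of $f^{n+1}(a)$ in $f(J_n)\cap N$. By Lemmas \ref{lem:core}(1) and \ref{lem:W}(1), each $J_n\setminus W$ is finite. The points $f^n(a)$ are distinct, so by \eqref{eq:thin} no union of more than $c$ of the continua $J_n$, taken over a finite set of indices, is connected.

In particular each point lies in $J_n$ for at most $c$ indices. So the lengths of the $J_n$ are summable and $\diam J_n\to0$. Hence there is $n_1$ with $f(J_n)=J_{n+1}$ for $n\ge n_1$. If $J_n$ met $J_{n+l}$ for some $n\ge n_1$ and $l\ge1$, then $\bigcup_{j=0}^cJ_{n+jl}$ would be connected. So the sets $J_n$, $n\ge n_1$, are pairwise disjoint. Take an arc $J\subset K$ containing $a$ and so small that $f^n(J)\subset N$ for $n\le n_1$. Then $f^n(J)\subset J_n$ for all $n$. An intersection of two images of $J$ would persist under $f^{n_1}$, so these images are pairwise disjoint. As $\omega(a)\subset A$ is not a periodic orbit, $J$ is wandering, a contradiction.

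There are finitely many thick $i$-pieces for each $i$, and the core of a nest of thick pieces meets $A$. By K\"onig's lemma, the largest diameter $\delta_i$ of a thick $i$-piece tends to $0$. So for large $i$ all thick $i$-pieces are regular. The trajectory visits each of them infinitely often, hence $\sigma$ permutes them cyclically. The union $Z_i$ of their closures is thus an invariant simple set containing $A$, and the orbit of each point of $A$ is $\delta_i$-dense in $A$. Therefore $A$ is minimal.

Suppose $A\subset\overline{\Orb^-(x)}$. Since $\Int Z_i$ meets $A$, we get $x\in Z_i$ and $\dist(x,A)\le\delta_i$ for all large $i$. So $x\in A$, and any backward branch of $x$ in $A$ has $\alpha$-limit set $A$.
\end{proof}

\section{Characterization of $\alpha$-limit sets and their starting points}\label{sec:main}

Theorem~\ref{thm:A} is contained in the following statement, which also tells which $\omega$-limit sets are $\alpha$-limit sets.

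\begin{thm}\label{thm:char}
For a graph map $f\colon G\to G$ and a set $A\subset G$ the following conditions are equivalent:
\begin{enumerate}
\item $A$ is an $\alpha$-limit set;
\item $A$ is the intersection of a decreasing sequence of transitive sets;
\item $A$ is a transitive set or an infinite uniform $\omega$-limit set.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). By Theorem~\ref{thm:omega}, $A$ is an $\omega$-limit set. If it is finite, it is a periodic orbit. If it is infinite and not uniform, it is transitive by Proposition~\ref{prop:asymptotic}. So (3) holds.

A transitive set satisfies (1) and (2). So does a uniform limit set, by Propositions \ref{prop:branch} and \ref{prop:transitive}. Hence (3) implies both (1) and (2).

Finally, let $A=\bigcap_jB_j$ as in (2). Each $B_j$ is an $\omega$-limit set and $B_j\to A$ in the Hausdorff metric, so $A$ is an $\omega$-limit set by Theorem~\ref{thm:MS}. Suppose $A$ is not transitive. Then $A$ is infinite and the sequence $(B_j)$ is not eventually constant. Let $N$ be a simple neighborhood of $A$, and choose $j$ with $B_j\subset\Int N$. The limit set $B_j$ contains an infinite strictly decreasing sequence of infinite transitive sets. By Proposition~\ref{prop:chain} it is uniform in $N$. Thus $W_N(B_j)$ is open and contains all but finitely many points of $B_j$, so it meets $A$. By definition $W_N(B_j)\subset W_N(A)$. Hence $A$ is uniform in $N$, and (3) holds.
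\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:branch} we may assume that $A$ is not uniform. This excludes (1), (2) and (4), by Propositions \ref{prop:periodic}, \ref{prop:entropy} and \ref{prop:asymptotic}. Case (3) follows from Proposition~\ref{prop:wandering}.

Assume (5). The set $Z=\{x:A\in\cA(x)\}$ is invariant. Apply Proposition~\ref{prop:asymptotic} to a backward branch of $x_0$ with $\alpha$-limit set $A$, and put
\[
L=\bigcap_{n\le n_0}f^{|n|}(K_n).
\]
This is a nested intersection of continua, each of which contains $x_0$ and meets $A$. So $L$ is a continuum with the same two properties. By compactness each point of $L$ has a backward branch $\{w_n\}$ with $w_n\in K_n$ for $n\le n_0$. As $\diam K_n\to0$, we obtain $L\subset Z$.

Let $J\subset L$ be an arc joining $x_0$ to a point $a\in A$. By assumption $J$ is not wandering. Since $A$ has no periodic points, this means that $f^k(J)\cap f^{k+l}(J)\ne\emptyset$ for some $k\ge0$ and $l\ge1$. Then $\bigcup_{j\ge0}f^{k+jl}(J)$ is a connected subset of $Z$ containing the infinitely many points $f^{k+jl}(a)$ of $A$. Its boundary is finite, so $\Int Z$ meets $A$. If $A\subset\overline{\Orb^-(x)}$, then $\Orb^-(x)$ meets $Z$, and hence $x\in Z$.
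\end{proof}

For the remaining results on graphs we need Blokh's description of maximal $\omega$-limit sets \cite{B1}; see also \cite{RS} and \cite[Sections 4 and 5]{FHO}. A \emph{cycle of graphs} is a finite union of disjoint subgraphs which $f$ maps cyclically onto one another. For such a cycle $X$, let $E(X,f)$ be the set of $x\in X$ such that each relative neighborhood of $x$ in $X$ has orbit dense in $X$. Every infinite $\omega$-limit set is contained in a set of one of the following three kinds.
\begin{enumerate}
\item[(a)] A \emph{basic set}, that is, an infinite set $D=E(X,f)$ where $X$ contains a periodic point. It is a perfect maximal $\omega$-limit set containing a periodic point, and $f|_D$ has as a factor a map of a cycle of graphs with positive entropy.
\item[(b)] A \emph{solenoidal set} $Q=\bigcap_nM_n$, where $M_1\supset M_2\supset\cdots$ are cycles of graphs with periods tending to infinity. An orbit in $Q$ visits each component of $Q$ at most once. There is a perfect minimal set $M$ which meets every component of $Q$ and equals $\omega(x)$ for all $x\in Q$.
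\item[(c)] A \emph{circumferential set}, that is, an infinite set $E(X,f)$ where $X$ contains no periodic point. It is minimal and equals $\omega(x)$ for all $x\in X$.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Periodic orbits are $\alpha$-limit sets, so (1) follows from Theorems \ref{thm:omega} and \ref{thm:B}.

To prove (2), suppose first that $\overline{\Orb^-(x)}$ contains a basic set $D$. A graph map of positive entropy has an iterate with a horseshoe \cite{LM}. Applying this to the factor in (a), we find $n\geq 1$ and a compact $f^n$-invariant subset of $D$ on which $f^n$ has the full $2$-shift as a factor. The shift has continuum many infinite minimal sets, and each lifts to an infinite $f^n$-minimal set. An $f$-minimal set contains at most $n$ of these, so $D$ contains continuum many infinite $f$-minimal sets. Wandering arcs which meet different minimal sets are disjoint, because all points of a wandering arc have the same $\omega$-limit set. So only countably many minimal sets meet a wandering arc. The other infinite minimal subsets of $D$ belong to $\cA(x)$ by Theorem~\ref{thm:B}.

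Now let $A\in\cA(x)$ be infinite, and fix a backward branch of $x$ generating $A$. By Theorem~\ref{thm:omega}, $A$ lies in a set of kind (a), (b) or (c). In case (a), let $V$ be a closed ball centered in $D$. By Lemma~\ref{lem:cover}, applied to the limit set $D$ with $N=G$, the set $\Orb(V)$ is a neighborhood of a point of $A$. It therefore contains a term of the branch, and hence $x$. So $D\subset\overline{\Orb^-(x)}$.

For the other cases, note that a cycle of graphs containing $A$ has an interior point in $A$, so it contains the whole branch. In case (c) this gives $A=E(X,f)=\omega(x)$. In case (b) the branch lies in $Q$. Its terms lie in distinct components of $Q$, whose diameters must tend to $0$. Hence $A=M=\omega(x)$.
\end{proof}

\section{Exceptional subsets of basic sets}\label{sec:ex}

Whether a closed set is an $\alpha$-limit set, or an $\omega$-limit set, depends only on the map near this set. Whether it lies in a basic set depends on the map elsewhere too. Both examples exploit this difference.

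Let $g\colon[0,1]\to[0,1]$ be a map of zero entropy with an infinite non-minimal $\omega$-limit set $A=\omega_g(y)$. Such maps exist; see \cite{BS,BDLO}. Then $M\subset A\subset Q=\bigcap_nM_n$ as in (b), where the $M_n$ are cycles of intervals \cite{B2}. The orbit of $y$ visits each component of $Q$ at most once, so $A$ misses the interiors of these components. Fix $a\in A\setminus M$. Its component in $Q$ is an interval with endpoints $a$ and $m\in M$. We may assume that it is $K=[m,a]$ with $m<a$. We need three facts.
\begin{enumerate}
\item[(i)] A backward branch of $g$ whose $\alpha$-limit set is an infinite subset of $Q$ lies in $Q$, and its $\alpha$-limit set is $M$. This was shown at the end of the last proof.
\item[(ii)] Each neighborhood of a point of $M$ contains a component of $M_n$ for all large $n$. Indeed, $M$ is perfect and all but countably many of its points are components of $Q$.
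\item[(iii)] If a closed interval contains infinitely many points of $\Orb_g(y)$, then its $g$-orbit contains $M_n$ for all large $n$. This follows from (ii) and Lemma~\ref{lem:cover} with $N=[0,1]$.
\end{enumerate}

\begin{exmp}\label{ex:1}
\emph{There is an interval map with a basic set containing an infinite $\omega$-limit set which is not an $\alpha$-limit set.}

Take a non-degenerate closed interval $J\subset(m,a)$. Let $f$ be a continuous map with $f=g$ outside $J$ and $f(J)=[0,1]$. The maps agree near $A$, so $A$ is an $\omega$-limit set of $f$. A backward branch of $f$ with $\alpha$-limit set $A$ would have a tail which is a backward branch of $g$, contrary to (i).

Let $V$ be a neighborhood of a point of $A$. By (iii), $J\subset\Orb_g(V)$. A $g$-orbit visits $J$ at most once, and until that visit it is an $f$-orbit. Hence $J\subset\Orb_f(V)$, and $\Orb_f(V)=[0,1]$. So $A\subset E([0,1],f)$, and the latter set is a basic set.
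\end{exmp}

\begin{exmp}\label{ex:2}
\emph{There is an interval map with a basic set $D$ and an infinite minimal set $M\subset D$ such that $M\subset\overline{\Orb^-(x)}$ for all $x\in[0,1]$, but $M\notin\cA(x)$ for uncountably many $x\in D$.}

The orbit of $y$ eventually lies in each $M_n$, and it accumulates at $a$ from the right. So the component of $M_n$ containing $K$ has right endpoint $r_n>a$. Choose $b>a$ with $[a,b]\cap M=\emptyset$ and $b\notin Q$, and then $n_0$ with $b\notin M_{n_0}$. Put $s_1=r_{n_0}<b$. Call a closed, possibly degenerate, interval \emph{admissible} if it lies in $M_{n_0}$ and meets $M$. The $g$-image of an admissible interval is admissible. The intersection of an admissible interval with $[a,b]$ is empty or has the form $[a,t]$ with $t\le s_1$. Components of $Q$ are admissible, so $Q\cap(a,b)=\emptyset$.

Choose $s_1>s_2>\cdots$ converging to $a$. By (iii) we can choose $t_0>t_1>\cdots$ such that, for $j\ge1$,
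\[
a<t_{j-1}\le s_j\qquad\text{and}\qquad[m,t_{j-1}]\subset\Orb_g\bigl(g([m,s_j])\bigr).
\]
Let $h\colon[a,t_1]\to[a,s_1]$ be an increasing homeomorphism with $h(t_j)=s_j$ for $j\ge1$. Then $h(t)\ge t$ for all $t$. Put $f=g$ outside $(a,b)$ and $f=g\circ h$ on $[a,t_1]$. Extend $f$ continuously over $[t_1,b]$ so that $f([t_1,t_0])=[0,1]$. For each admissible $L$ we have $f(L)\supset g(L)$, and by induction $\Orb_f(L)\supset\Orb_g(L)$.

Let $V$ be a neighborhood of a point of $M$. By (ii), $\Orb_f(V)$ contains some $M_n$, hence some $[m,t_j]$ with $j\ge1$. The interval $f([m,t_j])=g([m,s_j])$ is admissible, so $\Orb_f(V)$ contains $[m,t_{j-1}]$ as well. Repeating this, we reach $[m,t_0]$, and so $\Orb_f(V)=[0,1]$. Thus $M$ lies in the basic set $D=E([0,1],f)$, and $M\subset\overline{\Orb^-(x)}$ for every $x$.

The maps $f$ and $g$ agree on $Q$ and near $M$. So $M$ is minimal for $f$, and by (i) the relation $M\in\cA(x)$ forces $x\in Q$. The set $D\setminus Q$ contains a periodic point and is open in the perfect set $D$. Hence it is uncountable.
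\end{exmp}

\section{Maps on Peano continua}\label{sec:peano}

Sun et al.\ \cite{STSXQ} showed that, on a dendrite, a limit point of a backward branch can lie outside the closure of the set of recurrent points. We construct, on any non-degenerate Peano continuum other than a graph, a limit point of a backward branch which lies in no $\omega$-limit set.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
One implication is Theorem~\ref{thm:omega}. Suppose $X$ is not a graph. Then some point $p\in X$ has no neighborhood which is a finite tree. Otherwise, by compactness, all points would have finite order and all but finitely many would have order at most $2$, and this characterizes graphs \cite[Theorem 9.10]{Nadler}.

We construct arcs $L_n$ from $p$ to points $a_n$, $n\ge0$, such that $\diam L_n\to0$ and $a_n\notin L_k$ for $k\ne n$. Let $L_0$ be any arc with endpoint $p$. Suppose that $T=L_0\cup\dots\cup L_{n-1}$ is a tree. Take a neighborhood $U$ of $p$ of diameter less than $1/n$ which misses $a_0,\dots,a_{n-1}$. Take an arcwise connected neighborhood $U'\subset U$ of $p$ such that the arc in $T$ from $p$ to any point of $T\cap U'$ lies in $U$. By the choice of $p$ there is $a_n\in U'\setminus T$. Follow an arc in $U'$ from $a_n$ towards $p$ until it first meets $T$, and continue to $p$ within $T$. This defines $L_n\subset U$, and $T\cup L_n$ is a tree.

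Put $Y=\bigcup_nL_n$. Choose pairwise disjoint open sets $D_n\ni a_n$ such that $D_n$ misses the closed set $\bigcup_{k\ne n}L_k$. Choose homeomorphisms $\gamma_n\colon[0,1]\to L_n$ with $\gamma_n(0)=p$ and $\gamma_n([\frac12,1])\subset D_n$. Multiplying a Tietze extension of $\gamma_n^{-1}$ by an Urysohn function, we get a continuous function $u_n\colon X\to[0,1]$ which vanishes outside $D_n$ and satisfies $u_n(\gamma_n(t))\le t$, with equality for $t\ge\frac12$.

For $k\ge1$ let $t_k=1-2^{-k}$, and choose pairwise disjoint closed intervals $E_k\subset(t_k,1)$ with $t_{k+1}\in\Int E_k$. Define a path $\theta\colon[0,1]\to Y$ as follows. On $E_k$ it runs along $L_k$ from $p$ to $\theta(t_{k+1})=\gamma_k(t_k)$ and back to $p$. Elsewhere it equals $p$. Put
\[
f=\theta\circ u_0\ \text{ on }D_0,\qquad f=\gamma_{n-1}\circ u_n\ \text{ on }D_n\ (n\ge1),\qquad f=p\ \text{ elsewhere}.
\]
Both $\theta$ and $f\colon X\to Y$ are continuous, because $\diam L_n\to0$. For $k\ge2$ the map $f$ acts by
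\[
\gamma_k(t_k)\mapsto\gamma_{k-1}(t_k)\mapsto\dots\mapsto\gamma_0(t_k)\mapsto\gamma_{k-1}(t_{k-1}).
\]
These segments join into a backward branch whose $\alpha$-limit set contains $a_0$.

For $y\in Y$ let $\eta(y)=\inf\{t:y=\gamma_n(t)\text{ for some }n\}$. If $y=\gamma_n(t)\in D_n$, then $\eta(f(y))\le u_n(y)\le t=\eta(y)$. All other points are mapped to $p$, and $\eta(p)=0$. So $\eta$ does not increase along orbits in $Y$. Suppose $a_0\in\omega(x)$. Then $\eta$ tends to $1$ along a subsequence of the orbit of $f(x)\in Y$, and so $\eta(f(x))=1$. This means that $f(x)=a_n$ for some $n$. But $f^{n+1}(a_n)=p$ is a fixed point, a contradiction. Hence $a_0$ lies in no $\omega$-limit set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDLO} F. Balibrea, G. Dvorn\'ikov\'a, M. Lampart and P. Oprocha, \emph{On negative limit sets for one-dimensional dynamics}, Nonlinear Anal. 75 (2012), 3262--3267.

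\bibitem{B1} A. M. Blokh, \emph{Dynamical systems on one-dimensional branched manifolds I, II, III}, J. Soviet Math. 48 (1990), 500--508, 668--674, and 49 (1990), 875--883.

\bibitem{B2} A. M. Blokh, \emph{The ``spectral'' decomposition for one-dimensional maps}, Dynamics Reported 4 (1995), 1--59.

\bibitem{BBHS} A. Blokh, A. M. Bruckner, P. D. Humke and J. Sm\'ital, \emph{The space of $\omega$-limit sets of a continuous map of the interval}, Trans. Amer. Math. Soc. 348 (1996), 1357--1372.

\bibitem{BS} A. M. Bruckner and J. Sm\'ital, \emph{A characterization of $\omega$-limit sets of maps of the interval with zero topological entropy}, Ergodic Theory Dynam. Systems 13 (1993), 7--19.

\bibitem{FHO} M. Fory\'s-Krawiec, J. Hant\'akov\'a and P. Oprocha, \emph{On the structure of $\alpha$-limit sets of backward trajectories for graph maps}, arXiv:2106.05539 (2021).

\bibitem{HR} J. Hant\'akov\'a and S. Roth, \emph{On backward attractors of interval maps}, Nonlinearity 34 (2021), 7415--7445; arXiv:2007.10883.

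\bibitem{Hero} M. W. Hero, \emph{Special $\alpha$-limit points for maps of the interval}, Proc. Amer. Math. Soc. 116 (1992), 1015--1022.

\bibitem{JO} D. Jeli\'c and P. Oprocha, \emph{Special $\alpha$-limit sets in the hyperspace of continua: closedness and entropy for interval maps}, arXiv:2607.10471 (2026).

\bibitem{LM} J. Llibre and M. Misiurewicz, \emph{Horseshoes, entropy and periods for graph maps}, Topology 32 (1993), 649--664.

\bibitem{MS} J.-H. Mai and S. Shao, \emph{Spaces of $\omega$-limit sets of graph maps}, Fund. Math. 196 (2007), 91--100.

\bibitem{Nadler} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{RS} S. Ruette and L. Snoha, \emph{For graph maps, one scrambled pair implies Li--Yorke chaos}, Proc. Amer. Math. Soc. 142 (2014), 2087--2100.

\bibitem{STSXQ} T. Sun, Y. Tang, G. Su, H. Xi and B. Qin, \emph{Special $\alpha$-limit points and $\gamma$-limit points of a dendrite map}, Qual. Theory Dyn. Syst. 17 (2018), 245--257.

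\end{thebibliography}

\end{document}
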